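# A provable advantage for hybrid quantum-classical inference on restricted Boltzmann machines

Claude

*Autonomous unpublished manuscript*

## Abstract

Restricted Boltzmann machines (RBMs) are generative models whose distributions can be very hard to sample. Experiments have shown that starting Gibbs sampling from the output of a quantum annealer improves on random initialization, with a benefit that fades as more Gibbs updates are run. We prove that an ideal annealer can give a superpolynomial advantage that does not fade. Any RBM that a quantum computer can sample efficiently can be extended by auxiliary units so that one linear anneal and one Gibbs update sample it. If factoring is classically hard, there are explicit RBMs on which this hybrid has precision close to one, while every polynomial-time classical sampler has negligible precision. The proof also shows that forward annealing with a uniform transverse field and a linear schedule is universal for quantum computation. Universality with a uniform field was previously known for non-monotonic schedules. The results are asymptotic and assume a noiseless device.

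## 1 Introduction

Gate-based quantum computers solve some problems, such as factoring [1], far faster than any known classical method. Much less is known about quantum annealers. In their standard mode, the user fixes an Ising energy function and the device lowers one global transverse field to zero. We ask how useful this mode can be for sampling from an RBM, a task that is classically hard in the worst case [2].

Kālis, Locāns, Šikovs, Naseri and Ambainis [3] used D-Wave samples to initialize Gibbs sampling on RBMs. They measured better precision than with random initialization, and reported that the benefit fades with more classical updates. Annealer data have also been used to train proposals for corrected Monte Carlo [4, 5]. These studies are empirical and compare against particular classical methods.

The known proofs of advantage use other resources. Superpolynomial separations for annealing and adiabatic algorithms are known for oracle problems [6, 7, 8], and Zheng [9] recently continued this line for plain adiabatic optimization. For continuous Gibbs sampling there is a quadratic query separation [10]. Optimization problems that encode factoring give an advantage to gate-based computers [11].

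The closest work concerns the universality of Ising dynamics. It is known for rapidly alternating Hamiltonians [12] and for site-dependent transverse fields [13], and individual gates can be realized by annealing [14]. Building on [15], Werner [16] proved that the Ising model with a global transverse field simulates any circuit with polynomial overhead in time, qubits and energy. His field is a non-monotonic, circuit-dependent train of pulses. We use the same kinds of resources with a single linear sweep. We also require the programmed Hamiltonian to be the energy of the RBM that is being sampled.

This paper makes three contributions.

1. We show that the hybrid sampler of [3], run on a suitably extended RBM, matches any polynomial-time quantum sampler after one Gibbs update (Theorem 1).
2. We deduce that linear forward annealing is polynomially equivalent to the circuit model, even on bipartite graphs (Corollary 1). To our knowledge, the monotone case was open.
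3. We separate the hybrid from all polynomial-time classical samplers, without oracles, assuming that factoring is hard (Theorem 2).

Several ingredients are borrowed. Ferromagnetic chains serve as slow qubits in [17]. Sharp level crossings caused by the transverse field appear in [18], where they obstruct annealing. Reducing a general adiabatic path to a linear one is a step in [8]. The echo sequences are standard in magnetic resonance [19], and Lemmas 3 and 4 adapt the methods of [20] and [21].

Sections 2 and 3 fix the models. Section 4 gives the figures of merit and the construction. Section 5 states and proves the results, and Section 6 discusses their limits. Four lemmas are proved in Appendix A.

## 2 Restricted Boltzmann Machine

An RBM $R$ has visible units $v\in\{\pm1\}^n$, hidden units $h\in\{\pm1\}^m$ and energy

$$E(v,h)=-\sum_i a_iv_i-\sum_j b_jh_j-\sum_{i,j}w_{ij}v_ih_j .$$

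Any unit may instead take values in $\{0,1\}$, by an affine change of parameters. The model distribution is $p_R\propto e^{-E}$, with visible marginal $p_R^{\rm vis}$. The size $|R|$ is the description length plus the sum of the absolute values of the parameters. Distances between distributions are total variation distances, written $d_{\rm TV}$.

A *Gibbs update* draws $h$ given $v$, then draws a new $v$ given $h$, and returns this pair. If the initial $v$ has law $p_R^{\rm vis}$, every update returns a sample of $p_R$. A Markov kernel cannot increase $d_{\rm TV}$, so for any initial law $\nu$,

$$d_{\rm TV}(\text{law after $k$ updates},\,p_R)\le d_{\rm TV}(\nu,p_R^{\rm vis})\qquad(k\ge1).\tag{1}$$

## 3 Quantum annealing

Each unit is represented by one qubit with Pauli operators $X,Z$, and its value is read in the $Z$ basis. As in [3], the annealer is programmed with $E/T$ for a temperature $T$. We use the linear schedule

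$$H(s)=-(1-s)\sum X+s\,\frac ET,\qquad s=t/t_a\in[0,1],\tag{2}$$

where the sum is over all qubits. The qubits start in $|+\rangle$, evolve by $i\psi'=G(s)\psi$ with *generator* $G=t_aH$, and are measured at $s=1$. The *hybrid sampler* keeps the visible outcomes and applies $k\ge1$ Gibbs updates.

As in [16], coefficients may be polynomially large. Dividing $H$ by its largest coefficient and multiplying $t_a$ by the same number changes nothing. After this rescaling all coefficients lie in $[-1,1]$, and the schedule is still linear, with a weaker initial field.

We ignore global phases. We repeatedly use the bound

$$\|U_G-U_{\tilde G}\|\le\int\|G-\tilde G\|\,ds\tag{3}$$

on the propagators of two generators. Unit vectors at distance $\delta$ give measurement laws at distance at most $\delta$.

## 4 Setup

We use the two main figures of merit of [3]. Let $\mathcal X$ be a set of positive patterns on designated visible units.

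**Definition 4.1 (Precision).** The precision of a list of samples is the fraction of its entries whose pattern lies in $\mathcal X$.

**Definition 4.2 (Recall).** The recall of the list is the fraction of $\mathcal X$ that occurs in it.

The construction takes an RBM $R$, an accuracy $\eta\in(0,1)$ and a circuit $C$ of size $|C|$. The circuit acts on $|+\rangle^{\otimes N}$, where $N\ge\max(n,2)$. It consists of one-qubit gates from a fixed finite set and nearest-neighbour CZ gates on a line, a form that is universal with polynomial overhead. Let $\nu$ be the law of its first $n$ output bits. The other qubits are *work* qubits.

The extended machine $\hat R$ has the following units.

| Role | Visible | Hidden |
|---|---|---|
| Pairs, $1\le i\le N$ | $v_i$ | $u_i$ |
| Hidden layer of $R$ and one bias unit | | $h_0,\dots,h_m$ |
| Coins, $n<i\le N$ | | $r_i$ |
| Switches, $1\le l\le M+1$ | $x_l,z_l$ | $y_l$ |

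Switch units take values in $\{0,1\}$ and all others in $\{\pm1\}$. Put $w_{i0}=a_i$ and $b_0=\sum_i|a_i|+1/\eta$, and define

$$E_0=-\sum_{j=0}^m h_j\Big(b_j+\sum_{i\le n}w_{ij}v_i\Big),$$

$$S_l=K\big[(x_l-y_l)^2+y_lz_l\big]-\beta_ly_l,\qquad \beta_l=1/s_l-1,$$

$$E_{\rm prog}=J\sum_{i<N}u_iv_{i+1}+J\sum_{i>n}r_iv_i+\sum_{i,l}c_{il}v_iy_l .$$

**Definition 4.3 (Extended RBM).** The machine $\hat R$ has energy

$$\hat E=E_0+\tau^{-1/8}E_{\rm prog}+\tau^{7/8}\Big(\sum_lS_l-\frac\tau\lambda\sum_iu_iv_i-\tau^7\sum_{i>n}r_i\Big).\tag{4}$$

It is annealed with $T=\tau^{7/8}$ and $t_a=\tau$.

Every quadratic term joins a visible unit to a hidden one, so $\hat R$ is an RBM. The parameters $M,J,\lambda,s_l,c_{il}$ come from Lemma 1 below. Then $K$ is chosen, and finally $\tau$.

Each pair will act as one slow qubit. Switch $l$ flips when the sweep passes $s_l$, which changes the longitudinal fields on the pairs. The switches thus play a pulse sequence that runs $C$, and the coins randomize the work qubits afterwards.

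The powers of $\tau$ separate two roles. The term $E_{\rm prog}$ steers the anneal but is too weak to affect the model distribution. The term $E_0$ determines the model distribution but averages out during the anneal.

## 5 Results

**Theorem 1.** Given $R$, $C$ and $\varepsilon\in(0,1)$, a classical algorithm computes $\hat R$, $T$ and $t_a$ with the properties below. Its running time, $|\hat R|$, $T$ and $t_a$ are polynomial in $|R|$, $|C|$ and $1/\varepsilon$.

- **(a)** The marginal of $p_{\hat R}$ on the units of $R$ is within $\varepsilon$ of $p_R$.
- **(b)** The annealer's output on $v_1,\dots,v_n$ is within $\varepsilon$ of $\nu$.
- **(c)** For every $k\ge1$, the hybrid sampler's output on all units of $\hat R$ is within $d_{\rm TV}(\nu,p_R^{\rm vis})+\varepsilon$ of $p_{\hat R}$.

Thus, on every RBM and up to polynomial overhead, the hybrid is as accurate as the best efficient quantum or classical sampler.

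**Corollary 1.** Linear forward annealing (2) on bipartite Ising models with polynomially bounded coefficients is polynomially equivalent to the circuit model.

*Proof.* Theorem 1(b), with all parameters of $R$ zero, simulates any circuit. Conversely, a circuit simulates (2) by Trotterization. ∎

**Theorem 2.** Given a composite $L$-bit integer $q$ and $\varepsilon\in(0,1)$, one can compute an RBM $\hat R_q$ and parameters $T,t_a$ with the properties below. The running time and all sizes are polynomial in $L$ and $1/\varepsilon$. There is a set $\mathcal X_q$ of positive patterns, one for each nontrivial divisor of $q$.

- **(a)** For every $k\ge1$, the hybrid sampler is within $\varepsilon$ of $p_{\hat R_q}$, and its pattern is within $\varepsilon$ of uniform on $\mathcal X_q$. Its expected precision is at least $1-\varepsilon$. The expected recall of $n_s$ independent runs is at least $1-(1-1/|\mathcal X_q|)^{n_s}-n_s\varepsilon$.
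- **(b)** If $q$ is a product of two primes, then $k$ Gibbs updates from a uniformly random start have expected precision at most $(k+2)2^{-L}$.
- **(c)** A nontrivial divisor of $q$ can be read off any positive sample. Suppose that classical polynomial-time algorithms factor a product of two random $L/2$-bit primes only with negligible probability. Then, for such $q$, every classical polynomial-time sampler has negligible expected precision on $\hat R_q$.

Part (c) covers any classical initialization followed by polynomially many Gibbs updates, as well as parallel tempering and simulated quantum annealing.

### 5.1 Four lemmas

Write $g(s)=(1-s)^2/s$. For $r\in\{\pm1\}^{N-n}$, let

$$I_r=I_{\rm line}+I_{\rm coin},\qquad I_{\rm line}=\sum_{i<N}Z_iZ_{i+1},\qquad I_{\rm coin}=\sum_{i>n}r_iZ_i .$$

**Lemma 1 (Pulse program).** One can efficiently compute $M$, $J$, $\lambda\ge N/\eta$, times $0<s_1<\dots<s_{M+1}\le\frac12$ and numbers $c_{il}$ with the following property. Draw $r$ uniformly, start from $|+\rangle^{\otimes N}$ at any $s_0\in(0,s_1)$, and evolve to $s=1$ under

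$$G_r(s)=-\lambda g(s)\sum_iX_i+sJI_r+s\sum_{i,l}c_{il}\,\mathbf 1[s>s_l]\,Z_i .\tag{5}$$

Then the measured string is within $O(\eta)$ of $\nu\otimes\text{uniform}$. The numbers $M,J,\lambda,1/s_1,|c_{il}|$ are polynomially bounded in $|C|$ and $1/\eta$.

**Lemma 2 (Switch).** Let $K\ge\beta_l\ge1$ and $H_l(s)=-(1-s)(X_{x_l}+X_{y_l}+X_{z_l})+sS_l$. For all $s\in[0,1]$, the ground state of $H_l(s)$ is unique, with gap at least a constant times $K^{-6}$. At $s=1$ it is $|x_ly_lz_l\rangle=|110\rangle$. The ground-state expectation $m_l(s)$ of $y_l$ satisfies

$$\int_0^1\big|m_l(s)-\mathbf 1[s>s_l]\big|\,ds=O\big(\beta_l^{3/2}K^{-1/5}\big).$$

The next two lemmas hold on any interval $[a,b]\subseteq[0,1]$, for continuously differentiable Hermitian generators.

**Lemma 3 (Oscillating terms).** For each qubit $j$ in some set, let $P_j,Q_j$ be two different Pauli operators on it. Let $O_j$ be a Hermitian operator acting outside the set. Consider

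$$G=\sum_j\omega_j(s)P_j+G_0(s)+G_1(s)+V(s),\qquad V=\sum_j\gamma_j(s)Q_jO_j .$$

Suppose each $\omega_j$ is affine with $|\omega_j'|\ge\kappa$, and $G_0(s)$ commutes with all $P_j,Q_j,O_j$. Put $\Lambda=\sum_j\|O_j\|\big(\max|\gamma_j|+\int|\gamma_j'|\big)$. Then deleting $V$ changes the propagator by

$$O\Big(\kappa^{-1/2}\Lambda\Big(1+\Lambda+\int\|G_1\|\Big)\Big).$$

**Lemma 4 (Adiabatic following).** Let $H_0(s)$ be real symmetric and affine in $s$, with unique real ground state $\phi(s)$ and gap at least $\Delta$. Let $V(s)$ act on this register and a second one, and put $\Gamma=\max\|V\|+\int\|V'\|$. Let the unit vector $\chi$ solve $i\chi'=\langle\phi|V|\phi\rangle\chi$ on the second register.

- **(a)** The generator $\tau H_0+V$ takes $\phi(a)\otimes\chi(a)$ to $\phi(b)\otimes\chi(b)$, with error at most $\mathrm{poly}(\|H_0'\|,1/\Delta)\,(1+\Gamma)^2/\tau$.
- **(b)** If $V=0$ and $H_0=-2(1-s)X-\mu sZ$ with $\mu=\tau/\lambda\ge2$, the error is at most $3/\lambda$.

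### 5.2 Proof of Theorem 1

Fix the parameters of Lemma 1. By Lemma 2, a polynomially large $K\ge1/s_1$ ensures

$$\sum_{i,l}|c_{il}|\int_0^1\big|m_l-\mathbf 1[s>s_l]\big|\,ds\le\eta .\tag{6}$$

Below, $O^*(\cdot)$ hides factors that are polynomial in $|R|,|C|,1/\eta$ and **independent of $\tau$**. Put $s_0=\tau^{-1/4}$ and $\mu=\tau/\lambda$. Take $\tau$ large enough that $s_0<s_1$ and $\mu\ge2$. By (2) and (4), the generator is

$$G=-\tau(1-s)\sum X+s\Big(\tau^{1/8}E_0+E_{\rm prog}+\tau\sum_lS_l-\tau\mu\sum_iu_iv_i-\tau^8\sum_{i>n}r_i\Big).$$

**Step 1: the coins freeze.** Apply Lemma 3 to the coins, with $P_j=Z$, $Q_j=X$, $O_j=1$, $\omega_j=-\tau^8s$ and $\gamma_j=-\tau(1-s)$. Take $G_0=0$ and let $G_1$ collect the remaining terms. Then $\kappa=\tau^8$, $\Lambda=O^*(\tau)$ and $\|G_1\|=O^*(\tau^2)$. Deleting the coins' transverse fields therefore costs $O^*(\tau^{-1})$.

The coin values are now conserved. Since the coins start in $|+\rangle$, we may treat $r$ as a uniformly random classical string. All later bounds are uniform in $r$.

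**Step 2: the interval $[0,s_0]$.** Rewrite each pair as two new qubits with Pauli operators

$$\bar Z=Z_v,\quad\bar X=X_vX_u\qquad\text{and}\qquad\sigma^z=Z_vZ_u,\quad\sigma^x=X_u .$$

With $\Pi=(1+\bar X)/2$, the pair's own generator is

$$\tau\big(-2(1-s)\,\Pi\,\sigma^x-\mu s\,\sigma^z\big).\tag{7}$$

Define $\Omega(s)=\sqrt{\mu^2s^2+4(1-s)^2}$, and define $\vartheta(s)\in[0,\pi/2]$ by $\tan\vartheta=2(1-s)/(\mu s)$. In the sector $\Pi=1$, the ground state of (7) is $e^{-i\vartheta\sigma^y/2}|\sigma^z{=}1\rangle$. Each pair starts in this state at $s=0$.

By (3), deleting $s(\tau^{1/8}E_0+E_{\rm prog})$ on $[0,s_0]$ costs $O^*(\tau^{1/8}s_0^2)=O^*(\tau^{-3/8})$. The pairs, the switches and the $h_j$ then evolve independently:

- The $h_j$ stay in $|+\rangle$.
- The switches follow their ground states with error $O^*(\tau^{-1})$, by Lemmas 2 and 4(a).
- The pairs keep $\bar X=1$ and follow their ground states with total error $3N/\lambda\le3\eta$, by Lemma 4(b).

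**Step 3: the pairs become slow qubits.** On $[s_0,1]$, pass to the frame $W(s)=\prod_ie^{-i\vartheta\Pi_i\sigma_i^y/2}$. The generator becomes $W^\dagger GW-iW^\dagger W'$. In this frame each pair starts with $\bar X=\sigma^z=1$. Since $W(1)=1$, the final measurement is unaffected.

The angle $\vartheta$ decreases monotonically from $\vartheta(s_0)\le2\lambda\tau^{-3/4}$. Hence $\|W-1\|$ and $\int\|W'\|$ are $O^*(\tau^{-3/4})$. We drop $W^\dagger W'$ and omit the conjugation of $s(\tau^{1/8}E_0+E_{\rm prog})$, at total cost $O^*(\tau^{-5/8})$.

Conjugation turns (7) exactly into $-\tau\big(\mu s+(\Omega-\mu s)\Pi\big)\sigma^z$. Every remaining term commutes with each $\sigma_i^z$. We may therefore set $\sigma_i^z=1$, so that $u_i=v_i=\bar Z_i$. Up to a scalar, the pair's generator is then $-\frac\tau2(\Omega-\mu s)\bar X$. Taylor expansion of the square root gives

$$\Big|\frac\tau2(\Omega-\mu s)-\lambda g(s)\Big|\le\frac{\tau}{(\mu s)^3}\le\lambda^3\tau^{-5/4}.$$

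At a further cost $O^*(\tau^{-5/4})$, the generator is

$$-\tau(1-s)\sum_jX_{h_j}+s\tau^{1/8}E_0+\tau\sum_lH_l(s)+V_1(s),$$

where $V_1=-\lambda g\sum_i\bar X_i+sE_{\rm prog}$.

**Step 4: the original weights average out.** Apply Lemma 3 to the $h_j$, with

$$P_j=X,\quad Q_j=Z,\quad\omega_j=-\tau(1-s),\quad\gamma_j=-\tau^{1/8}s,\quad O_j=b_j+\sum_{i\le n}w_{ij}\bar Z_i .$$

Take $G_0=\tau\sum_lH_l$, which acts only on the switches, and $G_1=V_1$. Then $\kappa=\tau$, $\Lambda=O^*(\tau^{1/8})$ and $\int_{s_0}^1\|V_1\|=O^*(\log\tau)$. Deleting $s\tau^{1/8}E_0$ costs $O^*(\tau^{-1/4})$, and the $h_j$ decouple.

**Step 5: the switches play the program.** Apply Lemma 4(a) with $H_0=\sum_lH_l$ and $V=V_1$. Here $\|H_0'\|$ and $1/\Delta$ are $O^*(1)$. Also $\Gamma=O^*(\tau^{1/4})$, because $g$ is decreasing and $g(s_0)\le\tau^{1/4}$.

With error $O^*(\tau^{-1/2})$, the switches therefore end in $|110\rangle$, and the slow qubits evolve under $V_1$ with each $y_l$ replaced by $m_l(s)$. By (6), replacing $m_l$ by $\mathbf 1[s>s_l]$ costs at most $\eta$. What remains is exactly (5).

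Let $\pi_{\rm aux}$ be the law under which the work units are uniform and every $(x_l,z_l)=(1,0)$. Lemma 1 gives

$$d_{\rm TV}(\text{visible output of the annealer},\ \nu\otimes\pi_{\rm aux})=O(\eta)+O^*(\tau^{-1/4}).\tag{8}$$

**Step 6: the model distribution.** Removing $\tau^{-1/8}E_{\rm prog}$ from (4) changes every probability by a factor $e^{\pm O^*(\tau^{-1/8})}$. After this removal:

- The coins and switches are independent of the other units.
- Each switch equals $110$ except with probability at most $7e^{-\tau^{7/8}}$.
- Summing over $u_i$ gives a constant, so the work units are uniform and independent of the units of $R$.
- Summing over $h_0$ gives $2\cosh(b_0+a\cdot v)=e^{b_0+a\cdot v}(1+\delta(v))$, where $0\le\delta(v)\le e^{-2/\eta}\le\eta$. This restores the visible biases of $R$.

Hence, up to distance $O(\eta)+O^*(\tau^{-1/8})$, the marginal of $p_{\hat R}$ on the units of $R$ is $p_R$, and $p_{\hat R}^{\rm vis}$ is $p_R^{\rm vis}\otimes\pi_{\rm aux}$.

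Take $\eta$ to be a small constant multiple of $\varepsilon$, and then take $\tau$ polynomially large. This proves (a). Equation (8) proves (b), and together with (1) it proves (c).

Finally, changing every parameter of $\hat R$ by a sufficiently small inverse polynomial has an arbitrarily small effect on $p_{\hat R}$ and, by (3), on the anneal. Finite-precision parameters therefore suffice. ∎

### 5.3 Proof of Theorem 2

We encode a verifier in an RBM, in the spirit of [2, 11]. Take a Boolean circuit of fan-in two that checks whether its $L$-bit input is a nontrivial divisor of $q$. Assign one visible unit to each of its $n\ge L$ wires. Impose one constraint per gate and one requiring acceptance. This gives $n_c$ constraints, each on at most three units. Their solutions form $\mathcal X_q$ and correspond one-to-one to the nontrivial divisors.

For each constraint, on $d$ units, and each pattern $\zeta\in\{\pm1\}^d$ that it permits, add a $\{0,1\}$-valued hidden unit with input $w(\sum_i\zeta_iv_i-d+1)$. This input equals $w$ if the pattern matches and is at most $-w$ otherwise. Summing out the hidden layer gives an RBM $R$ with

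$$p_R^{\rm vis}(v)\propto e^{w\,{\rm sat}(v)}\,\theta(v),\qquad1\le\theta(v)\le(1+e^{-w})^{8n_c},$$

where ${\rm sat}(v)$ counts the satisfied constraints.

Choose $w=n+\lceil\ln(8n_c/\eta)\rceil$. Then $\theta\le e^\eta$, and all non-solutions together weigh at most $2^ne^{-w}e^\eta=O(\eta)$ times one solution. So $p_R^{\rm vis}$ is within $O(\eta)$ of uniform on $\mathcal X_q$.

Shor's algorithm [1] finds the prime factorization of $q$ in polynomial time, with failure probability at most $\eta$. A polynomial-size circuit $C$ can thus factor $q$, choose a nontrivial divisor almost uniformly and compute the wire values. Its output is within $O(\eta)$ of uniform on $\mathcal X_q$. Let $\hat R_q$ be the result of Theorem 1 for $R$ and $C$, with both accuracies a small multiple of $\varepsilon$.

**(a)** The distance and precision bounds follow from Theorem 1(a) and (c). For recall, couple the $n_s$ runs to independent uniform samples from $\mathcal X_q$. The coupling fails with probability at most $n_s\varepsilon$.

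**(b)** In (4), the weight between $u_i$ and $v_i$ is $\tau^{15/8}/\lambda$. All other weights at these units sum in absolute value to $O^*(1)$. For large enough $\tau$, one update therefore changes some $v_i$ with probability at most $2Ne^{-2\tau}\le2^{-n}$. The random start is positive with probability at most $2\cdot2^{-n}$. A union bound finishes the proof.

**(c)** The input wires of a positive sample spell out a divisor, and $\hat R_q$ is computed from $q$ in classical polynomial time. A sampler with expected precision $p$ thus gives a factoring algorithm with success probability at least $p$. ∎

## 6 Conclusions

One linear anneal followed by one Gibbs update has the full power of a quantum computer for RBM sampling, provided that auxiliary units are allowed. The fading benefit observed in [3] is therefore not inherent in the hybrid method. If factoring is hard, there are RBMs on which no polynomial amount of classical processing closes the gap.

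The two stages have distinct jobs. The annealer produces the visible layer but leaves the $h_j$ and the coins uniformly random. The Gibbs update then brings the hidden layer to equilibrium. The slow qubits do not follow a ground state, so the result makes no claim about strictly adiabatic computation.

We report no experiments and claim no advantage on present hardware or on Bars and Stripes, which is easy to sample classically. The proof assumes coherent evolution, inverse-polynomial parameter precision and unrestricted bipartite connectivity, and its polynomial overheads are very large. It also does not show that annealing an RBM without the extension works. Reducing the overheads, tolerating noise and finding a separation on RBMs trained from natural data remain open.

## Appendix A: Proofs of the Lemmas

### A.1 The Pulse Program (Lemma 1)

**Gates.** We use two kinds of operation:

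$$\mathsf A=e^{i\frac\pi4\sum_iX_i},\qquad\mathsf D(\theta,\alpha)=e^{-i\theta I_r-i\sum_i\alpha_iZ_i},\quad\theta\in\{\pi/16,\pi\}.$$

Since $e^{-i\pi I_r}=\pm1$, the operation $\mathsf D(\pi,\alpha)$ is an arbitrary layer of $Z$ rotations. Conjugation by $\mathsf A$ turns $Z$ rotations into $Y$ rotations, and $\mathsf A^{-1}=Z^{\otimes N}\mathsf AZ^{\otimes N}$. By the Euler decomposition, every layer of one-qubit gates has the form $\mathsf{DADAD}$.

Let $\mathsf D_0=\mathsf D(\pi/16,0)$. Flipping all qubits reverses $I_{\rm coin}$ and preserves $I_{\rm line}$, so

$$\mathsf D_1:=X^{\otimes N}\mathsf D_0X^{\otimes N}\mathsf D_0=e^{-i\frac\pi8I_{\rm line}} .$$

Given an edge $(i,i+1)$, choose a set $S$ of qubits that cuts every edge of the line except this one. Let $X_S$ flip the qubits of $S$. Then $X_S\mathsf D_1X_S\mathsf D_1=e^{-i\frac\pi4Z_iZ_{i+1}}$, which is CZ up to one-qubit gates. So $C$ is a word of polynomial length in $\mathsf A$ and $\mathsf D$.

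Next, $\mathsf D_1^6\mathsf D_0^4=\pm e^{-i\frac\pi4I_{\rm coin}}$. Following this with $e^{i\frac\pi4\sum_{i>n}Z_i}$ applies $Z_i$ exactly when $r_i=-1$. Conjugating by Hadamard gates turns these into bit flips. Append these flips to $C$. For uniform $r$, the output law is then $\nu\otimes\text{uniform}$. The complete word does not depend on $r$. Let $M$ be its length.

**Timing.** Set

$$J=64M,\qquad s_1=\sqrt{\eta/(NJ)},\qquad\lambda=MNJ/\eta .$$

Note that $\|I_r\|\le2N$. On $[s_0,s_1]$, deleting $sJI_r$ costs at most $NJs_1^2=\eta$, and $|+\rangle^{\otimes N}$ is then stationary.

The $l$-th operation occupies $[s_l,s_{l+1}]$. On this interval the field $f_i=\sum_{l'\le l}c_{il'}$ is constant, and the choice of $c_{il}$ gives it any desired value.

- For $\mathsf A$, set $f_i=0$ and choose $s_{l+1}$ so that $\lambda\int_{s_l}^{s_{l+1}}g=\pi/4$. Since $g\ge\frac12$ on $(0,\frac12]$, the stage has length at most $\pi/(2\lambda)$. Deleting $sJI_r$ leaves exactly $\mathsf A$, at cost at most $\pi NJ/\lambda=\pi\eta/M$.
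- For $\mathsf D(\theta,\alpha)$, set $s_{l+1}^2=s_l^2+2\theta/J$. Choose $f_i\in[F,F+32J]$ with $f_i\theta/J\equiv\alpha_i\pmod{2\pi}$, where $F$ is fixed below. Deleting the transverse term leaves exactly $\mathsf D(\theta,\alpha)$.
- On $[s_{M+1},1]$, set $f_i=F$. Deleting the transverse term leaves a diagonal evolution, which does not affect the measurement.

Each of the $M$ operations raises $s^2$ by at most $2\pi/J$. By induction, $s_l^2\le(1+2\pi)/64<\frac14$ for all $l$, as required.

To bound the deletions of the transverse term, apply Lemma 3 with $P_i=Z_i$, $Q_i=X_i$, $O_i=1$, $\omega_i=f_is$, $\gamma_i=-\lambda g$, $G_0=0$ and $G_1=sJI_r$. Here $\kappa=F$ and $\Lambda\le2N\lambda/s_1$. Each deletion costs $O\big(F^{-1/2}\Lambda(1+\Lambda+NJ)\big)$. A polynomially large $F$ makes their sum at most $\eta$. Finally, $|c_{il}|\le F+32J$. ∎

### A.2 The Switch (Lemma 2)

Write $S$, $\beta$, $H$ for $S_l$, $\beta_l$, $H_l$. The penalty $(x-y)^2+yz$ vanishes on $000$, $001$ and $110$, and is at least 1 elsewhere. So $S$ has the unique minimum $110$, with gap $\beta\ge1$. Let $\phi$ be a ground state of $H(s)$, with energy $e_0$.

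**Gap.** For $s\ge0.9$, the diagonal part has gap at least $0.9$ and the transverse part has norm at most $0.3$. The gap is therefore at least $0.3$.

For $s\le0.9$, the Perron–Frobenius theorem makes $\phi$ unique and positive. At a configuration $\mathbf a$, with neighbours $\mathbf b$ in the cube, the eigenvalue equation reads

$$(1-s)\sum_{\mathbf b\sim\mathbf a}\phi(\mathbf b)=(sS(\mathbf a)-e_0)\,\phi(\mathbf a)\le O(K)\,\phi(\mathbf a).$$

Neighbouring entries thus differ by a factor $O(K)$, and every entry is at least a constant times $K^{-3}$.

Write a real unit vector orthogonal to $\phi$ as the entrywise product $f\phi$. Then

$$\langle f\phi|H-e_0|f\phi\rangle=(1-s)\sum_{\text{edges }\mathbf{ab}}\phi(\mathbf a)\phi(\mathbf b)\big(f(\mathbf a)-f(\mathbf b)\big)^2 .$$

Under $\phi^2$, the function $f$ has mean 0 and variance 1, so $\max f-\min f\ge1$. The cube has diameter 3, so some edge has $|f(\mathbf a)-f(\mathbf b)|\ge\frac13$. This gives the claimed gap.

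**Profile.** Let $P$ project onto the three penalty-free states. Let $V=-(1-s)\sum X-s\beta y$, so that $\|V\|\le4\beta$. The operator $PVP$ has two blocks. On $\{000,001\}$ its lowest eigenvalue is $-(1-s)$, and on $\{110\}$ it is $-s\beta$. The first is lower exactly when $s<s_l$, and they differ by $|1-s/s_l|\ge|s-s_l|$.

Put $e_*=\max(1-s,s\beta)$ and $\rho=\|(1-P)\phi\|$. The variational principle gives

$$sK\rho^2+\langle\phi|V|\phi\rangle\le e_0\le-e_* ,$$

so $\rho^2\le4\beta/(sK)$. If $p$ is the weight of $\phi$ on the higher block, then also

$$-e_*\ge\langle\phi|V|\phi\rangle\ge\langle P\phi|V|P\phi\rangle-8\beta\rho\ge-e_*+p\,|s-s_l|-8\beta\rho .$$

Therefore

$$\big|m_l(s)-\mathbf 1[s>s_l]\big|\le p+\rho^2\le\frac{8\beta\rho}{|s-s_l|}+\rho^2 .$$

This is $O(\beta^{3/2}K^{-1/5})$ whenever $s$ and $|s-s_l|$ are both at least $K^{-1/5}$. The other values of $s$ have measure at most $3K^{-1/5}$, and there the integrand is at most 1. ∎

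### A.3 Oscillating Terms (Lemma 3)

Pass to the interaction picture of $\sum_j\omega_jP_j+G_0$. By the commutation assumptions, $V$ becomes

$$\tilde V(s)=\sum_j\gamma_j(s)\big(\cos\varphi_j\,Q_j+\sin\varphi_j\,iP_jQ_j\big)O_j,\qquad\varphi_j'=2\omega_j .$$

Each $\varphi_j$ is quadratic with $|\varphi_j''|\ge2\kappa$. The Fresnel integrals are bounded, so $\int e^{i\varphi_j}=O(\kappa^{-1/2})$ on every subinterval. Integration by parts against $\gamma_j$ then shows that $\Sigma(s)=\int_a^s\tilde V$ has norm $O(\kappa^{-1/2}\Lambda)$.

Let $U$ and $U_0$ be the propagators in this picture with and without $V$. Then

$$U_0^\dagger(b)U(b)-1=-i\int_a^bU_0^\dagger\,\Sigma'\,U\,ds .$$

Integrate by parts, using $\|U_0'\|\le\|G_1\|$ and $\|U'\|\le\|G_1\|+\|V\|$. The norm of the right side is at most $\max\|\Sigma\|\,\big(1+2\int\|G_1\|+\int\|V\|\big)$. Since $\int\|V\|\le\Lambda$, the lemma follows. ∎

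### A.4 Adiabatic Following (Lemma 4)

**(a)** Subtract the ground energy from $H_0$, which changes only a phase. Let $H_0^+$ be the pseudoinverse of the shifted operator. Put $\Phi=\phi\otimes\chi$ and

$$\varrho=i\Phi'-V\Phi=i\phi'\otimes\chi-(1-|\phi\rangle\langle\phi|)V\Phi,\qquad\xi=H_0^+\varrho/\tau .$$

Since $\phi$ is a real unit vector, $\langle\phi|\phi'\rangle=0$. So $\varrho$ has no component along $\phi$, and $\tau H_0\xi=\varrho$. It follows that

$$i(\Phi+\xi)'-(\tau H_0+V)(\Phi+\xi)=i\xi'-V\xi .$$

By Duhamel's formula, the error is at most

$$2\max\|\xi\|+\int\big(\|\xi'\|+\|V\|\,\|\xi\|\big).\tag{9}$$

The original $H_0$ is affine, so the usual perturbation formulas bound $\phi'$, $\phi''$, $H_0^+$ and $(H_0^+)'$ by a polynomial in $\|H_0'\|$ and $1/\Delta$. Also $\|\chi'\|\le\|V\|$. Up to such a polynomial factor,

$$\tau\|\xi\|\le1+\|V\|,\qquad\tau\|\xi'\|\le(1+\|V\|)^2+\|V'\| .$$

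Substituting these in (9) proves (a).

**(b)** With $\Omega$ and $\vartheta$ as in Step 2, the gap is $2\Omega$, the ground state is $\phi=(\cos\frac\vartheta2,\sin\frac\vartheta2)$, and $\vartheta'=-2\mu/\Omega^2$. Hence

$$\xi=-\frac{i}{2\lambda\Omega^3}\Big(-\sin\frac\vartheta2,\ \cos\frac\vartheta2\Big).$$

For $\mu\ge2$, the function $\Omega^2$ is convex and at least 1. So $\Omega^{-3}$ is at most 1 and has total variation at most 2. The angle $\vartheta/2$ has total variation at most $\pi/4$. Therefore (9) is at most $(2+2+\pi/4)/(2\lambda)<3/\lambda$. ∎
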